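\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\zed}{\mathbb{Z}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\down}{Sel_{\downarrow}}
\newcommand{\wt}{\mathit{wt}}
\newcommand{\shape}{\mathit{shape}}
\newcommand{\slrk}{\mbox{SLRD}_{rk}}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1:}}

\begin{document}

\title{Deciding Balance Properties in Separation Logic with Recursive Definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Entailment in Separation Logic is decidable for a large class of
recursive definitions, provided that they describe pointers only. It
becomes undecidable once the successor function on integers is
admitted. This excludes the balanced trees, whose definitions need
arithmetic. We prove that entailment is decidable for user-defined
predicates that constrain one integer per cell, along the edges of a
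tree skeleton. The two sides of an entailment may use unrelated
integers, those of the consequent being existentially quantified, and
both sides may have arbitrary Presburger side conditions. The fragment
contains AVL, red-black and B$^+$-trees, with parent pointers, linked
leaves and holes. Moreover, the weakest arithmetic condition under
which an entailment holds is a computable Presburger formula. We show
that none of our restrictions on the use of integers can be dropped,
and that a second integer per cell, or a size parameter, leads to
undecidability.
\end{abstract}

\section{Introduction}

A proof in Separation Logic (SL) \cite{reynolds} describes the data
structures of a program by recursively defined predicates, and
checking the proof comes down to checking entailments between them.
Iosif, Rogalewicz and Simacek \cite{irs} showed that these entailments
are decidable under three conditions on the definitions, called
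progress, connectivity and establishment. Their logic captures the way
in which cells are linked. It does not capture the invariant that
makes a search tree efficient, namely that the tree is
\emph{balanced}. The AVL trees, for instance, are not definable in
Monadic Second Order Logic (MSO), on which the method of \cite{irs}
rests.

A balance condition is usually stated by giving each cell an integer,
its \emph{rank}, and relating the rank of a cell to those of its
children \cite{hst}. Figure~\ref{fig:defs} gives some examples. There
$r_0$ is the rank of the allocated cell, $r_1$ and $r_2$ are the ranks
of the targets of its first two fields, and $nil$ has rank $0$. The
predicates describe AVL trees, AVL trees with a hole at the program
variable $v$, and perfect trees with parent pointers and linked
leaves. The last predicate does not look at ranks. It asks that there
\emph{exist} integers $w$, called \emph{potentials}, with the given
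differences. It holds for exactly the trees that have a red-black
colouring: colour a cell red if it has the same $\lceil w/2\rceil$ as
its parent.

\begin{figure}[h]
\[\begin{array}{rcl}
bal & \equiv & r_0=\max(r_1,r_2)+1 \wedge |r_1-r_2|\leq 1\\[1mm]
avl(x) & ::= & \exists y,z.~x\mapsto(y,z) * avl^{nil}(y) * avl^{nil}(z)\wedge bal\\
seg(x) & ::= & \exists y,z.~x\mapsto(y,z) * seg^{v}(y) * avl^{nil}(z)\wedge bal\\
 & | & \exists y,z.~x\mapsto(y,z) * avl^{nil}(y) * seg^{v}(z)\wedge bal\\
pt(x,p,f,n) & ::= & x\mapsto(nil,nil,p,n)\wedge x=f\wedge r_0=1\\
 & | & \exists y,z,m.~x\mapsto(y,z,p,nil) * pt(y,x,f,m) * pt(z,x,m,n)\\
 & & {}\wedge r_1=r_2=r_0-1\\
rb(x) & ::= & \exists y,z.~x\mapsto(y,z) * rb^{nil}(y) * rb^{nil}(z)\\
 & & {}\wedge 1\leq w_0-w_1\leq 2\wedge 1\leq w_0-w_2\leq 2
\end{array}\]
\caption{Balanced structures. A rule with $P^u(y)$ stands for two
rules: one with $P(y)$, and one without this call, in which $y$ is
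replaced by $u$.}
\label{fig:defs}
\end{figure}

The obstacle is that very little arithmetic destroys decidability.
Echenim and Peltier \cite{ep} proved that entailment in the fragment
of \cite{irs} is undecidable in the presence of the successor function
alone, or of the order alone. We show that decidability is recovered
when each side of an entailment has one integer per cell, and compares
these integers along a tree skeleton. The other pointers remain as
general as in \cite{irs}. The resulting fragment, $\slrk$, contains
entailments in which the two sides share their ranks, such as
$seg(u)*avl(v)\models avl(u)$. It also contains entailments in which
the consequent must find integers of its own, such as
$avl(u)\models rb(u)$.

Our main result (Theorem~\ref{main}) is that the integer parameters of
the counter-models of an $\slrk$ entailment form an effectively
Presburger-definable set. In particular, validity is decidable. The
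proof has two steps. First, if the potentials required by the
consequent do not exist, then this is witnessed by a \emph{bounded
number of weighted paths} in the unfolding tree of the antecedent.
Second, although the ranks constrain all branches of that tree at
once, the weights that boundedly many paths can collect are
\emph{Presburger-definable}. Theorem~\ref{undec} complements this by
five undecidability results.

\subsubsection{Related Work}
Without arithmetic, entailment is undecidable for unrestricted
definitions \cite{agh}, and 2EXPTIME-complete for the fragment of
\cite{irs}, see \cite{eip20,mpz}. The three conditions are relaxed in
\cite{eip21}. With arithmetic, there are decision procedures for
satisfiability \cite{tlc,xcw}, and for entailment between list-like
predicates \cite{gcw}. Entailments between AVL or red-black predicates
are handled in \cite{esw} by a sound method based on lemma generation.
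We know of no earlier decision procedure for entailment that combines
balance conditions with the general definitions of \cite{irs}.

The closest results concern plain trees. Tree automata with size
constraints \cite{hiv} recognize AVL and red-black trees, are closed
under Boolean operations, and have a decidable emptiness problem.
Emptiness is also decidable for automata that compare the heights of
brothers \cite{cg}, and decidable logics of trees with measures are
given in \cite{msz,qw}. These formalisms speak about measures that are
determined by the tree. The case of Theorem~\ref{main} without
potentials is the counterpart of \cite{hiv,cg} for general heaps.
Potentials, on the other hand, are chosen by the consequent, and need
not stay close to the ranks.

We borrow three ideas. The MSO encoding of unfolding trees in
Section~\ref{sec:schemes} is that of \cite{irs}. Paths in a graph of
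difference constraints are tracked by automata in \cite{bil}. Running
all the runs of a finitely ambiguous automaton in parallel, and then
applying Parikh's theorem, is a known way to decide inclusion of
weighted word automata, see \cite{fgr}.

\section{Preliminaries}

\subsubsection{Stores, Heaps and Ranks.}
We fix finite sets $PVar$ of \emph{program variables}, with
$nil\in PVar$, $IVar$ of \emph{integer variables}, and $HVar$ of
\emph{hidden variables}. The set $Loc$ of locations is infinite and
contains $null$. The selectors are $Sel=\{1,\ldots,\mathcal{S}\}$, and
a subset $\down\subseteq Sel$ of \emph{child selectors} is given with
the input. In Fig.~\ref{fig:defs}, $\down=\{1,2\}$.

\begin{definition}
A \emph{state} is a triple $S=\langle s,h,r\rangle$. The store $s$
maps $PVar$ to $Loc$ and $IVar$ to $\nat$, with $s(nil)=null$. The
heap $h$ maps finitely many locations other than $null$, called
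\emph{cells}, to non-empty tuples of at most $\mathcal{S}$ locations.
The \emph{rank} function $r:Loc\to\nat$ satisfies $r(null)=0$.
\end{definition}
For a cell $\ell$, we write $\ell.i$ for the $i$-th component of
$h(\ell)$, and let $\ell.i=null$ if there is none. The \emph{parameter
vector} $\vec{g}(S)$ lists the numbers $s(k)$, for $k\in IVar$, and
$g_x=r(s(x))$, for $x\in PVar$. A \emph{potential} is a function
$w:Loc\cup HVar\to\zed$ with $w(null)=0$.

\subsection{Monadic Second Order Logic and Arithmetic}

An \emph{order formula} is a Boolean combination of atoms
$u\leq v+e$ and $u\equiv e \pmod d$, where $u$ and $v$ are variables
or $0$, and $e,d$ are integer constants, with $d>0$. For example,
$bal$ abbreviates an order formula. We use the following classical
facts, all of which are effective.

\begin{theorem}\label{classical}
\begin{enumerate}
\item A set of finite words or trees is MSO-definable if and only if
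  it is regular \cite{tw}. The inverse image of an MSO-definable set
  under an MSO transduction is MSO-definable \cite{ce}.
\item Over $(\nat,<)$, the MSO formulae whose free variables are
  first-order define the same relations as the order formulae
  \cite{buchi}.
\item The vectors of letter counts of a regular language form a
  Presburger-definable set \cite{parikh}.
\end{enumerate}
\end{theorem}
Point 2 follows from B\"uchi's theorem, because the behaviour of an
automaton between two marked positions depends on their distance only
up to a threshold and modulo a period.

\subsection{Syntax and Semantics of Separation Logic with Ranks}

\subsubsection{Recursive Definitions.}
Predicates are defined by finitely many \emph{rules}
\[P(x_1,\ldots,x_n) ~::=~ \exists\vec{z}.~x_1\mapsto(y_1,\ldots,y_p) *
P_1(\vec{u}_1)*\ldots*P_m(\vec{u}_m)\wedge\Pi\wedge\gamma\wedge\delta .\]
The pointer terms of a rule are its parameters, the variables
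$\vec{z}$, and program variables. The first argument of the $j$-th
call is $y_{sel(j)}$, for a selector $sel(j)$ given with the rule.
Thus progress and connectivity are built into the syntax, as in
\cite{ep}. Furthermore:
\begin{itemize}
\item $\Pi$ is a conjunction of equalities and disequalities of
  pointer terms.
\item The \emph{guard} $\gamma$ is an order formula over $r_0$, the
  $r_c$ with $c\in\down$, and $IVar$.
\item The \emph{potential constraint} $\delta$ is a conjunction of
  atoms $u\leq v+e$, where $u$ and $v$ are among $0$, $w_0$, the $w_c$
  with $c\in\down$, $IVar$ and $HVar$.
\end{itemize}
At a cell $\ell$, the terms $r_0,r_c,w_0,w_c$ denote $r(\ell)$,
$r(\ell.c)$, $w(\ell)$ and $w(\ell.c)$. Rules whose $\delta$ is
unsatisfiable over $\zed$ are useless, and we assume that they have
been deleted.

\subsubsection{Top Level Formulae.}
A \emph{formula} has the form
$\exists\vec{z}.~P_1(\vec{u}_1)*\ldots*P_n(\vec{u}_n)\wedge\Pi\wedge\Gamma$.
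Its free pointer variables are in $PVar$, and $\Gamma$ is any
Presburger formula over $IVar$, $HVar$, and the terms $r(x)$ and
$w(x)$, for $x\in PVar$. A points-to atom can be written as a
predicate with one rule.

An \emph{unfolding tree} of a formula is a finite tree whose root is
labeled by the formula, and whose other nodes are labeled by rules. A
node has one child for each of its calls, labeled by a rule of the
called predicate. An \emph{occurrence} is a pair $(p,x)$ of a node and
a pointer term of its label. If $p$ is not the root, $(p,x_1)$ is said
to be \emph{allocated}. Let $\approx$ be the least equivalence that
relates the two sides of each equality, each argument of a call to the
matching parameter of the child, and all occurrences of the same
program variable.

\begin{definition}\label{realization}
A \emph{realization} of an unfolding tree in a state
$\langle s,h,r\rangle$ is a map $\iota$ from occurrences to locations
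such that:
\begin{enumerate}
\item $\iota$ is constant on $\approx$-classes, agrees with $s$ on
  program variables, and satisfies all disequalities;
\item $p\mapsto\iota(p,x_1)$ is a bijection from the non-root nodes to
  the cells;
\item if $\ell=\iota(p,x_1)$, then $h(\ell)$ is the tuple of the
  values $\iota(p,y_i)$, and the guard of $p$ holds at $\ell$.
\end{enumerate}
\end{definition}
Let $\psi=\psi_1\vee\ldots\vee\psi_N$ be a disjunction of formulae,
with side conditions $\Gamma_1,\ldots,\Gamma_N$. A realization in $S$
of an unfolding tree of $\psi_i$ gives each cell $\ell$ the potential
constraint $\lambda(\ell)$ of its rule. We call $(i,\lambda)$ a
\emph{scheme} of $\psi$ in $S$. We write $S\models\psi$ if there are a
scheme $(i,\lambda)$ and a potential that satisfies $\Gamma_i$, and
satisfies $\lambda(\ell)$ at every cell $\ell$.

An \emph{entailment} $\varphi\models\psi$ consists of a formula
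$\varphi$ and a disjunction $\psi$. A \emph{counter-model} is a state
that satisfies $\varphi$ and not $\psi$. We require that $\varphi$ has
\emph{no potentials}, that is, neither $w$ nor $HVar$ occurs in it or
in its rules. We also assume that it has no top level pointer
quantifiers, since their variables can be made program variables.

\paragraph{Remark.}
Ranks need not be stored in memory. Suppose that each call has one
integer parameter of its own, while the other integer parameters are
handed down unchanged. In an antecedent, the former is the rank of the
cell allocated by the call, and the latter belong to $IVar$. In a
consequent, the former is the potential of that cell, and the latter
belong to $IVar\cup HVar$. If both sides speak about the same measure,
for instance the height, then both can use the rank for it. \qed

\section{Decidability of Entailment with Ranks}

The fragment is defined by four restrictions. The first one is
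inherited from \cite{irs}, and is imposed on the antecedent only.
\begin{enumerate}
\item \emph{Establishment}: in every unfolding tree of $\varphi$, each
  $\approx$-class contains an allocated occurrence or a program
  variable.
\item \emph{Alignment}: in every rule used by $\varphi$, and for every
  field $y_c$ with $c\in\down$, either $y_c\in PVar$, or $c=sel(j)$
  for some call $j$. In the second case the call, and the
  corresponding edges of unfolding trees, are said to be
  \emph{ranked}.
\item \emph{Descent}: in every rule used by $\varphi$, the guard
  implies $r_{sel(j)}\leq r_0$ for each ranked call $j$.
\item \emph{Finite ambiguity}: the number of schemes of $\psi$ in a
  model of $\varphi$ is bounded.
\end{enumerate}

\subsection{A Decidable Class of Entailments}

\begin{definition}
An entailment $\varphi\models\psi$ belongs to $\slrk$ if it satisfies
establishment and alignment, and either $\psi$ has no potentials, or
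descent and finite ambiguity hold as well.
\end{definition}

Alignment concerns the child selectors only. For $\down=\emptyset$ it
is vacuous, and so the entailments of \cite{irs} are included.

\paragraph{Example.}
The predicates $avl$, $seg$ and $pt$ satisfy the first three
restrictions. In $seg$, a child field may point to the hole $v$. In
$pt$, the fields $p$ and $n$ are not subject to alignment. Allowing a
bounded range of arities in $pt$ gives the B$^+$-trees. Leftist heaps
violate descent, since a left child may have a larger rank than its
parent. They can still be antecedents when the consequent has no
potentials. \qed

Finite ambiguity counts schemes, not unfolding trees. Hence a
consequent may make any number of choices about pointers and ranks, as
long as they do not affect the potential constraints.

\paragraph{Example.}
The formula $rb(u)$ has at most one scheme in any state, although a
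tree can have exponentially many suitable potentials. The same holds
for every quantifier-free formula in which the potential constraint of
a cell is determined by its guards, or by a stored colour or balance
factor. \qed

\begin{theorem}\label{main}
Given an entailment $\varphi\models\psi$ of $\slrk$, one can compute a
Presburger formula $Bad(\vec{g})$ that defines the set
$\{\vec{g}(S)\mid S\models\varphi,~S\not\models\psi\}$. In particular,
validity of $\slrk$ entailments is decidable.
\end{theorem}
The bound on the ambiguity is not part of the input, as the algorithm
finds it. Taking $\psi$ to be false decides satisfiability. The
formula $\neg Bad$ is the weakest condition on the parameters whose
addition to $\varphi$ makes the entailment valid.

\paragraph{Example.}
For $avl(u)\models rb(u)\wedge w(u)=k$ and $r(u)\geq1$, this condition
is $r(u)\leq k\leq2\lceil r(u)/2\rceil$. Indeed, the possible
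potentials of the root range from the length of the longest path to
twice the length of the shortest one. \qed

\begin{theorem}\label{undec}
Each of the following changes, made alone, renders validity
undecidable:
\begin{enumerate}
\item[(a)] dropping finite ambiguity;
\item[(b)] dropping descent;
\item[(c)] allowing the potential constraint $w_0=w_1+w_2$, which
  expresses sizes;
\item[(d)] dropping alignment;
\item[(e)] giving each location two ranks, both descending.
\end{enumerate}
\end{theorem}
All proofs are given in Appendix~\ref{app:proofs}.

\section{From $\slrk$ to Presburger Arithmetic}

We fix an entailment $\varphi\models\psi$ of $\slrk$. By a finite case
split on the equalities between program variables, after which equal
variables are merged, it suffices to consider states whose store is
injective on $PVar$. Merging preserves the four restrictions. We write
$\Gamma_\varphi(\vec{g})$ for the side condition of $\varphi$,
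conjoined with $g_{nil}=0$.

\subsection{Shapes and Decorated Trees}

Let $\mathcal{G}$ be the set of guards in the rules of $\varphi$ and
$\psi$. The \emph{shape} of a state is the following finite structure.
Its universe consists of the cells, the targets of their fields, and
$s(PVar)$. It has a constant for each program variable, an edge
relation for each selector, and, for each $\gamma\in\mathcal{G}$, the
set of cells at which $\gamma$ holds. No integers occur in a shape.

A \emph{decorated tree} is an unfolding tree of $\varphi$ with two
additions. Each non-root node has a \emph{profile}, which is a subset
of $\mathcal{G}$ containing the guard of its rule. Also, some program
variables other than $nil$ are \emph{pinned} to non-root nodes, in a
one-to-one way.

We give the allocated occurrence $(p,x_1)$ the value $p$. An
occurrence of $x\in PVar$ gets as value the node to which $x$ is
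pinned, or $x$ itself if there is none. By establishment, every
$\approx$-class receives some value. The tree $t$ is \emph{proper} if
every class receives only one, and the two sides of every disequality
receive different ones. A proper tree defines a structure $\shape(t)$.
Its elements are the non-root nodes and the unpinned variables, its
edges are given by the values of the fields, and its unary relations
by the profiles.

To the label $\sigma$ of a non-root node with $m$ children we
associate an order formula $\theta_\sigma(n,n_1,\ldots,n_m,\vec{g})$.
It says that $n=g_x$ if $x$ is pinned to the node, and that exactly
the guards of the profile are true. In these guards, $r_0$ is replaced
by $n$. The term $r_c$ is replaced by $n_j$ if $c=sel(j)$, otherwise
by $g_x$ if $y_c=x\in PVar$, and by $0$ if there is no $c$-th field.
By alignment, these cases are exhaustive. For the root, $\theta_\sigma$
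is true. A tree is \emph{$\vec{g}$-feasible} if one can assign natural
numbers to its nodes such that $\theta_\sigma$ holds for each node and
its children.

\begin{lemma}\label{antecedent}
The proper trees form a regular set, and $t\mapsto\shape(t)$ is an MSO
transduction. Moreover, $\varphi$ has a model with shape $\mathfrak{A}$
and parameter vector $\vec{g}$ if and only if $\Gamma_\varphi(\vec{g})$
holds and $\mathfrak{A}\cong\shape(t)$ for some proper
$\vec{g}$-feasible tree $t$.
\end{lemma}

\subsection{Schemes}\label{sec:schemes}

The schemes of $\psi$ in a state depend only on its shape. As there
are finitely many potential constraints, a map $\lambda$ can be coded
by a tuple of sets of cells.

\begin{lemma}\label{schemes}
For each $i$, one can compute an MSO formula over shapes, with free
set variables, that holds for $\lambda$ if and only if $(i,\lambda)$
is a scheme of $\psi$.
\end{lemma}

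\paragraph{Remark.}
This gives a decidable sufficient condition for finite ambiguity. Take
a deterministic automaton for the proper trees labeled with a scheme,
record the scheme in its states, and erase it from the input. The
accepting runs on $t$ are then in bijection with the schemes of
$\shape(t)$, and one can decide whether their number is bounded
\cite{seidl}. \qed

\subsection{Chains}

Let $S$ be a model of $\varphi$. We identify its cells with the
non-root nodes of an unfolding tree of $\varphi$ realized in $S$. A
scheme $(i,\lambda)$ of $\psi$ yields a system of difference
constraints, obtained by instantiating each $\lambda(\ell)$ at $\ell$
and writing $0$ for $w(null)$. We view an instance $u\leq v+e$ as an
\emph{arc} from $u$ to $v$, of weight $e$, \emph{located at} $\ell$.

The \emph{ports} are $0$, the variables of $IVar\cup HVar$, and the
$w(x)$ with $x\in PVar\setminus\{nil\}$. Their set $I$ does not depend
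on $S$. The other unknowns are \emph{inner}. A \emph{chain} from a
port $u$ to a port $v$ is a non-empty sequence of consecutive arcs
whose intermediate vertices are inner and pairwise distinct. We allow
$u=v$. The weight $\wt(C)$ of a chain is the sum of the weights of its
arcs.

\begin{lemma}\label{chains}
\begin{enumerate}
\item The cells at which the arcs of a chain are located are covered
  by two downward paths of ranked edges.
\item A valuation of the ports extends to a solution of the system if
  and only if $u\leq v+\wt(C)$, for all ports $u,v$ and every chain
  $C$ from $u$ to $v$.
\end{enumerate}
\end{lemma}
Notice that the paths lie in the unfolding tree of the
\emph{antecedent}, whichever way the consequent traverses the heap.

\subsection{Eliminating the Ranks}

The next lemma does not refer to SL. Consider a finite alphabet of
tree labels. Each letter $\sigma$ of arity $m$ comes with an order
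formula $\theta_\sigma(n,n_1,\ldots,n_m,\vec{g})$ and a weight
$\wt(\sigma)\in\zed^d$. The edge from a $\sigma$-node to its $j$-th
child is \emph{descending} if $\theta_\sigma$ implies $n_j\leq n$.
Feasibility is defined as above, and $\wt(t)$ is the sum of the
weights of all nodes of $t$.

\begin{lemma}\label{semilinear}
Let $L$ be a regular set of trees and $b\in\nat$. Suppose that in
every $t\in L$ the nodes of non-zero weight are covered by $b$
downward paths of descending edges. Then the set
\[\{(\vec{g},\wt(t))\mid t\in L\mbox{ is $\vec{g}$-feasible}\}\]
is effectively Presburger-definable.
\end{lemma}
The bound $b$ matters. If every leaf of a perfect binary tree has
weight one, the total weight is exponential in the rank of the root.

\subsection{Translating Entailments}

Let $a$ bound the number of schemes. A \emph{case} $\kappa$ consists
of indices $i_1,\ldots,i_{a'}$ of disjuncts, with $0\leq a'\leq a$,
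and a set $J\subseteq\{1,\ldots,a'\}\times I\times I$. Let $L_\kappa$
be the set of proper trees $t$, labeled in addition with maps
$\lambda_1,\ldots,\lambda_{a'}$ and with sets of arcs $C_{juv}$, for
$(j,u,v)\in J$, such that:
\begin{itemize}
\item the schemes of $\shape(t)$ are exactly
  $(i_1,\lambda_1),\ldots,(i_{a'},\lambda_{a'})$;
\item each $C_{juv}$ is the set of arcs of a chain from $u$ to $v$ in
  the system of $\lambda_j$.
\end{itemize}
The weight of a node is the vector in $\zed^J$ whose
$(j,u,v)$-component is the total weight of the arcs of $C_{juv}$
located at that node. Lemma~\ref{semilinear} turns $L_\kappa$ into a
Presburger formula $W_\kappa(\vec{g},\vec{e})$. With $\vec{w}$ listing
$HVar$ and the ports $w(x)$, we define
\[Bad(\vec{g})~\equiv~\Gamma_\varphi(\vec{g})\wedge\bigvee_\kappa
\exists\vec{e}.\Big(W_\kappa(\vec{g},\vec{e})\wedge
\bigwedge_{j=1}^{a'}\neg\exists\vec{w}.\big(\Gamma_{i_j}\wedge
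\bigwedge_{(j,u,v)\in J}u\leq v+e_{juv}\big)\Big).\]
This is the formula of Theorem~\ref{main}. It does not need to say
that the chosen chains are the lightest ones, which MSO could not
express. A heavier chain only gives a weaker inequality, and so makes
the scheme harder to refute.

\section{Conclusions and Future Work}

Entailment between recursive definitions with balance conditions is
decidable, even when the consequent has to reassign the integers of
all cells, and its arithmetic content can be computed as a Presburger
formula. Several questions are left open. Our procedure goes through
MSO and gives no elementary bound. We do not treat the keys stored in
a search tree. We do not know whether finite ambiguity itself, as
opposed to the sufficient condition above, is decidable. Finally,
guards can express maxima, but potential constraints cannot. Hence a
consequent that computes the height by a maximum is not covered when
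the antecedent uses its ranks for a different measure.

\appendix
\section{Missing Proofs}\label{app:proofs}

\proofof{Lemma~\ref{antecedent}}
An occurrence is a node together with one of finitely many names, so a
set of occurrences is a tuple of sets of nodes. The pairs that
generate $\approx$ are definable, and hence so is $\approx$: two
occurrences are equivalent if every set that is closed under these
pairs, in both directions, and contains one of them also contains the
other. Therefore the value of an occurrence is MSO-definable, and so
are properness and the relations of $\shape(t)$. The unpinned
variables are represented by copies of the root.

Let $S$ be a model of $\varphi$, with a realization $\iota$ of an
unfolding tree. Give each node the set of guards that hold at its
cell, and pin $x$ to the node whose cell is $s(x)$, if there is one.
Map each non-root node to its cell, and each unpinned $x$ to $s(x)$.
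This map is injective, because $s$ is injective and unpinned variables
are not allocated. It sends every value received by a class to the
location that $\iota$ assigns to this class. Hence the tree is proper,
and the map is an isomorphism onto the shape of $S$. The ranks of the
cells witness $\vec{g}(S)$-feasibility.

Conversely, let $t$ be proper and $\vec{g}$-feasible, and assume
$\Gamma_\varphi(\vec{g})$. Embed $\shape(t)$ in $Loc$, sending $nil$
to $null$. This defines the heap and the pointer part of the store,
and $\vec{g}$ gives the values of $IVar$. The rank of a cell is the
number assigned to its node, that of an unpinned $x$ is $g_x$, and all
other ranks are $0$. By the formulae $\theta_\sigma$, this state has
parameter vector $\vec{g}$, and the guards that hold at a cell are
those of its profile. So its shape is $\shape(t)$, and the values of
the classes form a realization. \qed

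\proofof{Lemma~\ref{schemes}}
The formula guesses a rule for each cell, and cells $o_1,\ldots,o_n$
for the calls of $\psi_i$. The $j$-th child of a cell $\ell$ is taken
to be $\ell.sel(j)$. The formula checks the following.
\begin{itemize}
\item Each cell $\ell$ has the number of fields of its rule, and
  satisfies its guard. The potential constraint of the rule is
  $\lambda(\ell)$.
\item The $o_j$ and all children are cells, labeled by rules of the
  called predicates.
\item Each cell answers exactly one call, at the top level or in a
  rule, and is reachable from the $o_j$ through children.
\end{itemize}
These conditions say that the labeled cells, under an added root, form
an unfolding tree of $\psi_i$. Its relation $\approx$ is definable as
in the previous proof. Any realization with this placement of the
nodes must send $(\ell,x_1)$ to $\ell$, $(\ell,y_c)$ to $\ell.c$, and a
program variable $x$ to $s(x)$. The formula checks that these
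requirements give each class at most one value. It also checks that
the two sides of each disequality lie in different classes, whose
values differ if both have one. These conditions are necessary. They
are also sufficient, since the classes without a value can be sent to
distinct fresh locations. Guards and the side condition do not refer
to such classes. \qed

\proofof{Lemma~\ref{chains}}
Let $w(\ell)$ be an inner unknown. It occurs only in arcs located at
$\ell$, or at a cell $\ell'$ with $\ell'.c=\ell$ and $c\in\down$. No
program variable points to $\ell$. So, by alignment, $\ell'$ is the
parent of $\ell$ in the unfolding tree of $\varphi$, and the edge
between them is ranked.

(1) Two consecutive arcs of a chain share an inner unknown $w(\ell)$.
They are thus located at the same cell, or at the two ends of the
ranked edge above $\ell$. So the locations of the arcs describe a walk
along ranked edges. No inner unknown is visited twice, hence no edge
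is crossed twice. Such a walk in a tree is a simple path, and is the
union of two downward paths.

(2) The condition is necessary, by adding the inequalities of a chain.
For the converse, we first show that a simple cycle of inner unknowns
has non-negative weight. As in (1), its arcs describe a closed walk
without repeated edges, so they are all located at one cell $\ell$.
Two different terms among $w_0$ and the $w_c$ cannot denote the same
inner unknown at $\ell$, because different calls allocate different
cells. Hence the cycle is a cycle of $\lambda(\ell)$ itself, which is
satisfiable.

Now fix values $\bar u$ for the ports that satisfy the condition.
Replace every port $u$ by $z+\bar u$, where $z$ is a single new
unknown. A simple cycle through $z$ comes from a chain $C$ from some
$u$ to some $v$, and has weight $\wt(C)+\bar v-\bar u\geq0$. The new
system therefore has no negative cycle, and so it has an integer
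solution. Subtracting the value of $z$ from all unknowns gives the
required extension. \qed

\proofof{Lemma~\ref{semilinear}}
Take a bottom-up automaton for $L$, with states $Q$ and transitions
$\sigma(q_1,\ldots,q_m)\to q$. Throughout, trees come with a run and
with numbers that satisfy the formulae $\theta_\sigma$ for $\vec{g}$.
The \emph{type} of a node is the pair $(q,n)$ of its state and its
number. A tree, or a tree with a hole, is \emph{light} if all its
letters have weight zero.

\smallskip\noindent\emph{Light trees and contexts.}
Let $F_q(n,\vec{g})$ say that some light tree has a root of type
$(q,n)$. For fixed $\vec{g}$, the sets $F_q$ form the least family
$(X_q)_{q\in Q}$ of subsets of $\nat$ that is closed under
\[\theta_\sigma(n,n_1,\ldots,n_m,\vec{g})\wedge
\textstyle\bigwedge_i n_i\in X_{q_i}~\Longrightarrow~n\in X_q ,\]
for all transitions with $\wt(\sigma)=0$. Membership in all closed
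families is expressible in MSO over $(\nat,<)$. By
Theorem~\ref{classical}(2), $F_q$ is an order formula.

Let $K_{q,q'}(n,n',\vec{g})$ say that some light tree with one hole
has a root of type $(q,n)$ and a hole of type $(q',n')$. The root may
be the hole. This is again a least family. It contains $n'$ in
$X_{q'}$, and is closed under the variants of the above rule in which
one child is tested by $X$ and the others by $F$. So $K_{q,q'}$ is an
order formula too.

\smallskip\noindent\emph{Weighted paths.}
Let $Step_{q,e,q'}(n,n',\vec{g})$ say that a node of type $(q,n)$ and
weight $e$ can have a child of type $(q',n')$, along a descending
edge, while all its other children satisfy $F$. This is an order
formula, and it implies $n'\leq n$. Let
$D_{q,q'}(n,n',\vec{g},\vec{e})$ say that there is a sequence of types
\[(q,n)=(q_0,n_0),\ (q_1,n_1),\ \ldots,\ (q_k,n_k)=(q',n')\]
such that $Step_{q_{i-1},e_i,q_i}(n_{i-1},n_i,\vec{g})$ holds for
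$1\leq i\leq k$, and $\vec{e}=e_1+\ldots+e_k$. We claim that
$D_{q,q'}$ is Presburger-definable.

Encode such a sequence by a word, as follows. Choose $M$ at least as
large as $n_0$ and all components of $\vec{g}$. For
$l=M,M-1,\ldots,0$, write a \emph{level letter}, followed by the
letters $(e_i,q_i)$ for which $n_i=l$, in the order of the sequence.
Here $e_0=0$. The level letter records how $l$ compares with $n_0$,
$n_k$ and each component of $\vec{g}$. Since $n_0\geq\ldots\geq n_k$,
consecutive members of the sequence are separated by level letters
only.

The level letter for $l$ is the one followed by exactly $l$ further
level letters. Thus the atoms of order formulae, applied to the $n_i$
and to $\vec{g}$, are expressible in MSO on the word. It follows that
the encodings form a regular language. Each of $n_0$, $n_k$ and the
components of $\vec{g}$ is the number of level letters that record $l$
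as smaller than it, and $\vec{e}$ is a linear function of the numbers
of the other letters. The claim follows from
Theorem~\ref{classical}(3).

\smallskip\noindent\emph{Assembling the tree.}
We define Presburger formulae $T^j_q(n,\vec{g},\vec{e})$. Let $T^0_q$
be $F_q(n,\vec{g})\wedge\vec{e}=0$. Let $T^{j+1}_q$ hold if $T^j_q$
does, or if there are a transition $\sigma(q_1,\ldots,q_m)\to q'$,
numbers $n',n_1,\ldots,n_m$, and vectors $\vec{e}_0,\ldots,\vec{e}_m$,
such that $\vec{e}=\wt(\sigma)+\sum_{i=0}^m\vec{e}_i$ and
\[\begin{array}{l}
\big((K_{q,q'}(n,n',\vec{g})\wedge\vec{e}_0=0)\vee
D_{q,q'}(n,n',\vec{g},\vec{e}_0)\big)\\[1mm]
\qquad{}\wedge\theta_\sigma(n',n_1,\ldots,n_m,\vec{g})\wedge
\bigwedge_{i=1}^m T^j_{q_i}(n_i,\vec{g},\vec{e}_i).
\end{array}\]
By induction on $j$, $T^j_q$ implies that some tree of weight
$\vec{e}$ has a root of type $(q,n)$.

Conversely, take a $\vec{g}$-feasible $t\in L$, with an accepting run
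and $b$ covering paths. Let $B$ be the closure of the set of their
endpoints under least common ancestors. It has at most $4b$ elements.
A subtree that contains no node of $B$ is light, because a node of
non-zero weight has the lower end of its path in its own subtree. Let
$p$ be the root, or a child of a node of $B$, and suppose that its
subtree contains at most $j$ nodes of $B$. We show by induction on $j$
that the type and weight of this subtree satisfy $T^j$.

This is clear if there is no such node. Otherwise there is a topmost
one, $p'$, as $B$ is closed under least common ancestors. Call
\emph{spine} the nodes from $p$ down to $p'$, excluding $p'$. All
subtrees that branch off the spine are light. If the spine has only
letters of weight zero, then $K$ holds between $p$ and $p'$. If not, a
covering path meets the spine. Its ends are in $B$, so it starts
strictly above $p$ and ends at $p'$ or below. Hence all edges from $p$
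to $p'$ are descending, and $D$ holds. In both cases the induction
hypothesis applies to the children of $p'$.

The set of the lemma is therefore defined by the disjunction of
$\exists n.\,T^{4b}_q(n,\vec{g},\vec{e})$ over the accepting states
$q$. \qed

\proofof{Theorem~\ref{main}}
We first compute $a$. For a given $a$, the proper trees whose shape
has more than $a$ schemes form a regular set, by
Lemmas~\ref{antecedent} and \ref{schemes}. By
Lemma~\ref{semilinear}, with $b=0$, we can decide whether one of them
is $\vec{g}$-feasible for some $\vec{g}$ satisfying $\Gamma_\varphi$.
This happens if and only if some model of $\varphi$ has more than $a$
schemes. We try $a=0,1,\ldots$ until the answer is negative. The
search ends by finite ambiguity. If $\psi$ has no potentials, it ends
because there is at most one scheme for each disjunct.

Next, each $L_\kappa$ is regular. Its first condition is MSO by
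Lemma~\ref{schemes}. So is the second, since an arc is a cell together
with one of finitely many atoms, its two ends are definable, and MSO
can say that a set of arcs forms a simple path or cycle. Under
descent, ranked edges are descending, because each profile contains
the guard of its own rule. So Lemma~\ref{chains}(1) gives the
hypothesis of Lemma~\ref{semilinear}, with $b=2|J|$; the argument for
Lemma~\ref{chains}(1) uses only the pointers, and applies to every
proper tree. If $\psi$ has no potentials, then there are no arcs and
we take $b=0$. Thus $Bad$ can be computed.

Let $S$ be a counter-model, and $t$ the tree given by
Lemma~\ref{antecedent}. List the schemes $(i_j,\lambda_j)$ of $S$. Let
$J$ consist of the triples $(j,u,v)$ such that $\lambda_j$ has a chain
from $u$ to $v$, and let $C_{juv}$ be such a chain of least weight.
This gives a tree in some $L_\kappa$. If the formula under
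$\exists\vec{w}$ had a solution for some $j$, then by
Lemma~\ref{chains}(2) this solution would extend to a potential
witnessing $S\models\psi$. Hence $Bad(\vec{g}(S))$ holds.

Conversely, assume $Bad(\vec{g})$, with a $\vec{g}$-feasible tree in
$L_\kappa$ as witness. Lemma~\ref{antecedent} gives a model $S$ of
$\varphi$ with $\vec{g}(S)=\vec{g}$, whose schemes are exactly the
$(i_j,\lambda_j)$. A potential witnessing $S\models\psi$ for the
$j$-th scheme would satisfy $\Gamma_{i_j}$ and the inequality of every
chain of $\lambda_j$, in particular of the chosen ones. This is
excluded by $Bad$, so $S$ is a counter-model.

Finally, we take the disjunction of the formulae obtained for the
possible equalities between program variables, adding $g_x=g_y$
whenever $x$ and $y$ were merged. The entailment is valid if and only
if the result is unsatisfiable. \qed

\proofof{Theorem~\ref{undec}}
(a) It is undecidable whether a finite automaton with integer weights
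on its transitions has, on every non-empty word, an accepting run of
weight at most $0$ \cite{krob,abk}. Let $\down=\{1\}$, and represent
the letters by pairwise distinct program variables. The antecedent
describes all non-empty lists from $u$ with cells $x\mapsto(y,a)$,
where $a$ is a letter, under the guard $r_1\leq r_0$. For each
transition from $q$ to $q'$ with letter $a$ and weight $e$, take the
rule
\[Q_q(x)::=\exists y.~x\mapsto(y,a)*Q_{q'}(y)\wedge w_0=w_1+e ,\]
and also $Q_q(x)::=x\mapsto(nil,a)\wedge w_0=e$ if $q'$ is final. The
consequent is the disjunction of $Q_q(u)\wedge w(u)\leq0$ over the
initial states. The entailment is valid if and only if the automaton
has the above property.

\smallskip
In (b), (c) and (d) we use the undecidability of whether an integer
polynomial has a root in the positive integers \cite{mat}. In each
case the counter-models correspond to the roots.

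\smallskip
(b) Rewrite the equation as a system of linear equations and products
$k\cdot k'=k''$, in positive unknowns from $IVar$. The linear part and
positivity go into $\Gamma_\varphi$. Let $\down=\{1\}$. For each
product, the antecedent has a separate list $C_k(u)$ with $r(u)=k$,
where
\[\begin{array}{rcl}
C_k(x)&::=&x\mapsto(nil)\wedge r_0=1\\
&|&\exists y.~x\mapsto(y)*C_k(y)\wedge
\big((r_0>1\wedge r_1=r_0-1)\vee(r_0=1\wedge r_1=k)\big).
\end{array}\]
The ranks of this list run through $k,k-1,\ldots,1$ some number
$m\geq1$ of times. So it has $km$ cells, of which $m$ have rank $1$.
Either number can be computed as $w(u)$, by rules with $w_0=w_1+1$ at
the cells to be counted and $w_0=w_1$ at the others. The consequent
has two disjuncts for each product, saying $m\neq k'$ and $km\neq k''$
respectively, and describing the other lists without potentials. Each
disjunct has one scheme. All disjuncts fail if and only if, for every
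product, $m=k'$ and $k\cdot k'=k''$.

\smallskip
(c) Write the polynomial as $\sum_j\varepsilon_jM_j$, where
$\varepsilon_j=\pm1$ and the $M_j$ are monomials. Let
$\down=\{1,2\}$. For a monomial $M=X_1\cdots X_d$, whose factors need
not be distinct, take new integer variables $k_0,\ldots,k_d$, and put
$k_{l-1}-k_l=X_l\geq1$ into $\Gamma_\varphi$. Define
$T_{d+1}(x)::=x\mapsto(nil,nil)$ and, for $1\leq l\leq d$:
\[\begin{array}{rcl}
T_l(x)&::=&\exists z.~x\mapsto(nil,z)*T_{l+1}(z)\wedge r_0=k_l+1\wedge r_2=k_l\\
&|&\exists y,z.~x\mapsto(y,z)*T_l(y)*T_{l+1}(z)\wedge
r_1=r_0-1\wedge r_1>k_l\wedge r_2=k_l .
\end{array}\]
A $T_l$-tree whose root has rank $k_{l-1}$ has a left spine of $X_l$
cells, each carrying a $T_{l+1}$-tree whose root has rank $k_l$. Hence
$T_1(u)\wedge r(u)=k_0$ describes a tree with exactly $M$ leaves. The
antecedent is the separating conjunction of these trees, with roots
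$u_j$. It is established, aligned and descending. The consequent
describes the same pointer structure without guards. It has $w_0=1$ at
the leaves, $w_0=w_1+w_2$ at the other cells, and the side condition
$\sum_j\varepsilon_jw(u_j)\neq0$. It has one scheme, and fails exactly
at the roots of the polynomial.

\smallskip
(d) Take the trees of (c), and link the leaves of each one into a
$nil$-terminated list through a third field, by the parameters $f$ and
$n$ as in the predicate $pt$. Let $v_j$ be the first leaf of the
$j$-th tree, and $\down=\{1,2,3\}$. Establishment and descent still
hold, but the third field is not aligned. The consequent has
$w_0=w_3+1$ at the leaves and no other potential constraint, so it has
one scheme, and $w(v_j)=M_j$. Its side condition is
$\sum_j\varepsilon_jw(v_j)\neq0$.

\smallskip
(e) Consider a deterministic Turing machine started on the empty tape.
Let $A(i,j)$ be the content of square $j-i-2$ at time $i$, including
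the state if the head is there. The head starts on square $0$. Then
$A(0,j)$ is known, and $A(i,j)$ is blank for $j\leq1$. In all other
cases
\[A(i,j)=f\big(A(i-1,j),A(i-1,j-1),A(i-1,j-2)\big)\]
for a fixed function $f$. Use two ranks $r,r'$, three child selectors,
and a predicate $P_a$ for each content $a$. Base rules, with guards on
$r_0$ and $r'_0$, express the known values. Whenever
$a=f(a_1,a_2,a_3)$, add a rule for $P_a$ with calls
$P_{a_1},P_{a_2},P_{a_3}$ and the guards $r_c=r_0-1$ and
$r'_c=r'_0-(c-1)$, for $c=1,2,3$. By induction on $i$, $P_a(u)$ has a
model in which $u$ has ranks $(i,j)$ if and only if $A(i,j)=a$. So the
machine halts if and only if $P_a(u)\models\mathit{false}$ is invalid
for some halting $a$. \qed

\end{document}
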